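\documentclass[11pt,a4paper]{article}
\usepackage[body={16.5cm,25cm}]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bP}{\bar P}
\newcommand{\bQ}{\bar Q}

\begin{document}

\begin{center}
{\Large\bf Classification and construction of stochastic solutions\\[3pt]
of the tetrahedron equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We ask whether the tetrahedron equation, with no dynamical parameter, can be solved by the
transition probabilities of interacting particles. For the conservation laws of the
$q$-oscillator model we show that it cannot. Assuming only that a single particle can split, we
prove that every stochastic solution is either the deterministic local rule of the
Robinson--Schensted--Knuth correspondence or a system of independent particles. The dependence on
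rapidities is allowed to be arbitrary. For a different pair of conservation laws the answer is
positive, and we construct an interacting solution with $q$-Hahn weights and spectral parameters.
On the cubic lattice it decouples into layers. We also give a trigonometric solution whose
particles are independent but move between the layers.
\end{abstract}

\section{Introduction}

The tetrahedron equation was introduced by Zamolodchikov \cite{Zam81} as a three-dimensional
counterpart of the Yang--Baxter equation. Its best studied solution acts in three Fock spaces. It
arose in the theory of quantized coordinate rings \cite{KV94} and was derived from the
$q$-oscillator algebra in \cite{BS06}. A version of this solution with non-negative Boltzmann
weights was found in \cite{MBS13}.

In two dimensions many applications to probability rely on $R$-matrices which are
\emph{stochastic}, that is, have non-negative elements summing to one in each row. Examples are the
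$q$-Hahn chipping model \cite{Pov13}, the stochastic six-vertex model \cite{BCG16} and its higher
spin versions \cite{CP16}. They describe interacting particles and depend on a deformation parameter
$q$ and on spectral parameters. The problem which we consider here is whether the tetrahedron
equation has solutions of this kind.

The closest earlier result is due to Aggarwal, Borodin and Bufetov \cite{ABB19}. They turned the
solution of \cite{MBS13} into weights which sum to one, at the price of a dynamical parameter which
changes from vertex to vertex according to the configuration. Their weights solve a dynamical variant
of the tetrahedron equation. The ordinary equation is recovered in the limit $q\to1$, where the
particles become independent. At the other extreme, $q=0$, one has the combinatorial 3D $R$-matrix
\cite{Lus90,KO12}, which is a permutation and contains no randomness. As explained in \cite{Pet26},
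it is the local rule of the Robinson--Schensted--Knuth (RSK) correspondence. This correspondence has
randomized $q$-deformations \cite{MP17,Pei17,Pet26}, so one could expect a family of stochastic
solutions lying between these two cases.

We prove that no such family exists. If a stochastic solution has the conservation laws of the
$q$-oscillator model and a single particle on the middle line splits with nonzero probability, then
it is one of the two solutions just described. No algebraic structure or regularity is assumed. We
then show that the obstruction disappears when the conservation laws are changed, by constructing an
interacting stochastic solution which depends on $q$ and on rapidities. As far as we know, it is the
first solution of the non-dynamical equation with these properties.

Section 2 fixes the notation and recalls the two known solutions. In Section 3 we project the
tetrahedron equation to the sector with one particle in the first plane, and in Section 4 we solve
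the resulting relations. The $q$-Hahn solution is constructed in Section 5 and a trigonometric
solution in Section 6. Section 7 relates our formulas to the literature and Section 8 lists what
remains open. The notation for $q$-series is collected in Appendix A.

\section{The 3D stochastic model}

Let $\mathcal F$ be the space with basis $\bra n$, $n\in\Z_{\ge0}$. Our operators act to the left,
and we regard
\begin{equation}
\bra{i,j,k}R\ket{i',j',k'}
\end{equation}
as the probability of the transition $(i,j,k)\to(i',j',k')$. A product of operators is therefore read
from left to right in the order of time. The operator $R$ is stochastic if its elements are
non-negative and their sum over $i',j',k'$ equals $1$.

Consider four planes $1,2,3,4$ with real rapidities $u_1<u_2<u_3<u_4$. The line $ab$ in which two
planes meet carries a space $\mathcal F_{ab}$, and we denote its number of particles by $n_{ab}$. For
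$a<b<c$ the operator $R_{abc}=R(u_a,u_b,u_c)$ acts in
$\mathcal F_{ab}\otimes\mathcal F_{ac}\otimes\mathcal F_{bc}$. With the abbreviations
\begin{equation}
A=R_{123},\qquad B=R_{124},\qquad C=R_{134},\qquad D=R_{234}
\end{equation}
the tetrahedron equation is
\begin{equation}\label{TE}
ABCD=DCBA .
\end{equation}
By a solution we mean a family of operators for which \eqref{TE} holds for all $u_1<u_2<u_3<u_4$.
Constant solutions are a special case.

The equation has a reflection symmetry. Let $\sigma$ exchange the first and the third tensor factors.
Together with $R$ the family
\begin{equation}\label{refl}
\widetilde R(u_a,u_b,u_c)=\sigma\,R(-u_c,-u_b,-u_a)\,\sigma
\end{equation}
is a solution, because reversing the order of the planes interchanges the two sides of \eqref{TE}.

In Sections 2--4 we impose the conservation laws of the $q$-oscillator model,
\begin{equation}\label{cons}
i+j=i'+j',\qquad j+k=j'+k' .
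\end{equation}
A particle on the line $ac$ can then split into particles on $ab$ and $bc$, and such a pair can merge.
A stochastic operator obeying \eqref{cons} fixes the states $(i,0,0)$ and $(0,0,k)$. Its smallest
nontrivial block is formed by the states $(1,0,1)$ and $(0,1,0)$.

There are two known stochastic solutions with these conservation laws. The first is the map
\begin{equation}\label{RSK}
(i,j,k)\longrightarrow\bigl(j+\max(i-k,0),\ \min(i,k),\ j+\max(k-i,0)\bigr),
\end{equation}
which is a constant solution of \eqref{TE}, see \cite{KO12,Pet26}. The second is the $q\to1$
degeneration from Section 6.3 of \cite{ABB19}. In our notation it is
\begin{equation}\label{binom}
\bra{i,j,k}R_{abc}=\sum_{m=0}^j\binom jm v_b^{\,m}(1-v_b)^{j-m}\bra{i+m,j-m,k+m},
\qquad v_b=v(u_b),
\end{equation}
where $v$ is any function with values in $[0,1]$. To see that \eqref{binom} is a solution, think of a
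particle on the line $ac$ as the interval $[a,c]$. On either side of \eqref{TE} every interval is cut
at each of its interior points $b$ with probability $v_b$, and all cuts are independent.

\section{The one-particle projection}

By \eqref{cons} all four operators in \eqref{TE} preserve the sum $n_{12}+n_{13}+n_{14}$. In this
section we set it equal to $1$. The tetrahedron equation then becomes a set of linear relations for
$D$, of the type used in \cite{BS06} to determine the $q$-oscillator solution. In our case the
coefficients of these relations are also unknown.

For any operator $X$ of the family we introduce the probabilities
\begin{equation}\label{pr}
p^X_n=\bra{1,0,n}X\ket{0,1,n-1},\qquad r^X_n=\bra{0,1,n}X\ket{1,0,n+1},\qquad p_0^X=0,
\end{equation}
and four operators in $\mathcal F$,
\begin{equation}\label{PQ}
\begin{aligned}
\bra nP_X&=p^X_n\bra{n-1},&\qquad \bra n\bP_X&=(1-p^X_n)\bra n,\\
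\bra nQ_X&=r^X_n\bra{n+1},&\qquad \bra n\bQ_X&=(1-r^X_n)\bra n .
\end{aligned}
\end{equation}
For $X=A,B,C$ they act in $\mathcal F_{23},\mathcal F_{24},\mathcal F_{34}$ respectively, which are
the three spaces of $D$.

The single particle in the first plane can be moved by $A$ between the lines $12$ and $13$, by $B$
between $12$ and $14$, and by $C$ between $13$ and $14$. If it lies on neither of the two lines, the
operator acts as the identity. We only need the components of \eqref{TE} in which the particle ends on
the line $12$. Letting it start on $12$, $13$ and $14$ in turn, we obtain
\begin{align}
\bP_A\bP_B\,D&=D\,\bP_A\bP_B,\label{L1}\\
Q_A\bP_B\,D&=D\,\bigl(Q_A\bP_C+\bP_AQ_BP_C\bigr),\label{L2}\\
Q_B\,D&=D\,\bigl(Q_AQ_C+\bP_AQ_B\bQ_C\bigr).\label{L3}
\end{align}
Indeed, on the left the particle must be on $12$ after $B$ has acted, which leaves one history for
each starting line. On the right the operators act in the order $C,B,A$. A particle starting on $12$
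has to stay there. A particle starting on $13$ or $14$ is found after $C$ either on $13$, from where
$A$ must move it, or on $14$, from where $B$ must move it and $A$ must leave it in place. These are
the two terms in \eqref{L2} and \eqref{L3}.

\section{Classification of stochastic solutions}

Let $R$ be a stochastic solution obeying \eqref{cons}. We assume that
\begin{equation}\label{nondeg}
r^X_0=\bra{0,1,0}X\ket{1,0,1}>0
\end{equation}
for every operator $X$ of the family.

We first express the probabilities \eqref{pr} through those of the smallest block. Applying
\eqref{L3} to $\bra{i,0,0}$, which is fixed by $D$, we get
\begin{equation}\label{i10}
r^B_0\,\bra{i,1,0}D=r^A_i\,r^C_0\,\bra{i+1,0,1}+(1-p^A_i)\,r^B_0\,(1-r^C_0)\,\bra{i,1,0}.
\end{equation}
At $i=0$ the second term gives $r_0^D=r_0^C$, and then the first gives $r_0^A=r_0^B$. Applying
\eqref{L2} to $\bra{0,0,1}$ we find in the same way that $p_1^D=p_1^C$.

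By \eqref{i10} and \eqref{nondeg} the operator $D$ leaves $(i,1,0)$ unchanged with probability less
than $1$. Hence $\bra{i,1,0}D\ket{i+1,0,1}\neq0$, and this matrix element of \eqref{L1} reads
\begin{equation}\label{prec}
1-p^A_{i+1}=(1-p^A_i)(1-p^B_1).
\end{equation}
At $i=0$ it gives $p_1^A=p_1^B$. Thus $p_1$ and $r_0$ do not change when we vary the third rapidity
($A\to B$) or the first one ($C\to D$). They are functions $p(u)$ and $r(u)$ of the middle rapidity,
and we write
\begin{equation}
p=p(u_2),\qquad r=r(u_2),\qquad p'=p(u_3),\qquad r'=r(u_3).
\end{equation}
Solving \eqref{prec} and summing the coefficients in \eqref{i10}, we obtain
\begin{equation}\label{allpr}
p^A_n=1-(1-p)^n,\qquad r^A_n=\frac{r}{r'}\,\bigl(1-(1-p)^n(1-r')\bigr).
\end{equation}

Next we take the element of \eqref{L2} between $\bra{0,1,0}$ and $\ket{1,1,0}$. By \eqref{i10} the
left hand side is
\[
r(1-p)\,\bra{1,1,0}D\ket{1,1,0}=r(1-p)^2(1-r').
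\]
On the right we have $\bra{0,1,0}D=(1-r')\bra{0,1,0}+r'\bra{1,0,1}$. The first state is taken to
$(1,1,0)$ by $Q_A\bP_C$ with weight $r$, and the second by $\bP_AQ_BP_C$ with weight $(1-p)\,r\,p'$.
After division by $r$ we arrive at
\begin{equation}\label{key}
p\,(2-p)\,(1-r')+(1-p)\,p'\,r'=0 .
\end{equation}
Both terms are non-negative, so both vanish. Therefore $p>0$ implies $r'=1$, and $p'>0$ implies $p=1$.
The reflection \eqref{refl} preserves all our assumptions and gives the same statements with $u_2$ and
$u_3$ interchanged. So if $p(u)>0$ for one value of $u$, then $p(u')=r(u')=1$ for every $u'\ne u$.
Repeating the argument with $u'$ in place of $u$ we also get $p(u)=r(u)=1$.

Every operator of the family occurs as $A$ in some instance of \eqref{TE}. Hence \eqref{allpr} leaves
two possibilities,
\begin{equation}\label{cases}
\begin{aligned}
\text{(I)}&\quad p^X_n=1\ \ (n\geq1),&\quad r^X_n&=1&\quad&\text{for all }X,\\
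\text{(II)}&\quad p^X_n=0,&\quad r^X_n&=r(u_b)&\quad&\text{for all }X=R_{abc}.
\end{aligned}
\end{equation}

Every operator also occurs as $D$, and we can now find all of its elements. Relations \eqref{L2} and
\eqref{L3} give
\begin{align}
r^A_i\,\bra{i+1,0,k}D&=\bra{i,0,k}D\,\bigl(Q_A\bP_C+\bP_AQ_BP_C\bigr),\label{rec1}\\
r^B_j\,\bra{i,j+1,k}D&=\bra{i,j,k}D\,\bigl(Q_AQ_C+\bP_AQ_B\bQ_C\bigr),\label{rec2}
\end{align}
with the initial condition $\bra{0,0,k}D=\bra{0,0,k}$.

In case (I) the operator in brackets in \eqref{rec1} sends $(0,m,l)$ to $(0,m+1,l-1)$ for $l>0$, and
$(n,m,0)$ to $(n+1,m,0)$. After $i$ steps this gives \eqref{RSK} with $j=0$. The operator in
\eqref{rec2} adds one particle to each outer line, which gives \eqref{RSK} for all $j$. In case (II)
relation \eqref{rec1} shows that $D$ fixes all states $(i,0,k)$. Each step of \eqref{rec2} adds a
particle to both outer lines with probability $r'$, and to the middle line otherwise. This is
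\eqref{binom} with $v(u)=r(u)$. We have proved the following statement.

\medskip\noindent
{\bf Theorem 1.} {\it A stochastic solution of \eqref{TE} satisfying \eqref{cons} and \eqref{nondeg}
is either the map \eqref{RSK} for all rapidities, or the family \eqref{binom} with some function $v$
taking values in $(0,1]$.}
\medskip

For a constant solution the condition \eqref{nondeg} only says that $R$ is not the identity on the
smallest block. To see this, suppose that $r_0=0$ and $p_1=p>0$. Put one particle on each of the lines
$12,23,24$ and ask for one particle on each of the lines $13,24$ at the end. On the left of \eqref{TE}
this happens whenever $A$ merges its pair, so the probability is at least $p$. On the right the line
$24$ must remain occupied after $D$, then $B$ must not merge its pair, and finally $A$ must merge its
pair. This has probability at most $p(1-p)$, a contradiction.

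\section{The $q$-Hahn solution}

We now replace \eqref{cons} by the conservation laws
\begin{equation}\label{cons2}
j'=i+k,\qquad i'+k'=j .
\end{equation}
The particles on the outer lines are collected on the middle line, and those on the middle line are
distributed between the outer lines.

Let $0\le q<1$ and $z_a=e^{-u_a}$. For $a<b$ we define positive weights
\begin{equation}\label{omega}
\omega_{ab}(n)=z_a^n\,\frac{(z_b/z_a;q)_n}{(q;q)_n},\qquad n\ge0,
\end{equation}
and put $\omega_{ab}(n)=0$ for $n<0$. They satisfy
\begin{gather}
(1-q^{n+1})\,\omega_{ab}(n+1)=(z_a-q^nz_b)\,\omega_{ab}(n),\label{omrec}\\
\sum_{m+l=n}\omega_{ab}(m)\,\omega_{bc}(l)=\omega_{ac}(n),\label{conv}
\end{gather}
where the second relation follows from \eqref{qbin}. Consider the operator
\begin{equation}\label{Hahn}
\bra{i,j,k}R_{abc}\ket{i',j',k'}=\delta_{j',\,i+k}\;\delta_{i'+k',\,j}\;
\frac{\omega_{ab}(i')\,\omega_{bc}(k')}{\omega_{ac}(j)} .
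\end{equation}
It is stochastic by \eqref{conv}. The ratio in \eqref{Hahn} is the $q$-Hahn distribution of
\cite{Pov13}.

To prove \eqref{TE} we divide the particles into three groups according to their initial lines. The
lines occupied by the groups at successive times are as follows.
\begin{equation}\label{table}
\begin{array}{c|ccccc}
ABCD&\text{start}&\text{after }A&\text{after }B&\text{after }C&\text{after }D\\ \hline
\text{first}&12,23,34&13,34&13,34&14&14\\
\text{second}&13,24&23,12,24&23,14&23,34,13&24,13\\
\text{third}&14&14&12,24&12,24&12,23,34\\[6pt]
DCBA&\text{start}&\text{after }D&\text{after }C&\text{after }B&\text{after }A\\ \hline
\text{first}&12,23,34&12,24&12,24&14&14\\
\text{second}&13,24&13,34,23&14,23&24,12,23&24,13\\
\text{third}&14&14&13,34&13,34&12,23,34
\end{array}
\end{equation}
Different groups never share a line, and the splitting probability in \eqref{Hahn} does not depend on
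$i$ and $k$. So the groups evolve independently and can be treated one at a time. On both sides the
first group is collected on the line $14$. On both sides the third group is distributed with
probability
\begin{equation}
\frac{\omega_{12}(n'_{12})\,\omega_{23}(n'_{23})\,\omega_{34}(n'_{34})}{\omega_{14}(n_{14})} .
\end{equation}

It remains to consider the second group. Let it have $N$ particles. We denote the initial numbers on
the lines $13,24$ by $x$, $y=N-x$ and the final ones by $x'$, $y'=N-x'$. Summing over the number $m$
of particles which pass through the line $23$, we find for the two sides
\begin{align}
T_N(x,x')&=\sum_{m=0}^N\frac{\omega_{12}(x-m)\,\omega_{23}(m)}{\omega_{13}(x)}\;
\frac{\omega_{13}(x')\,\omega_{34}(y'-m)}{\omega_{14}(N-m)},\label{TL}\\
\widetilde T_N(x,x')&=\sum_{m=0}^N\frac{\omega_{23}(m)\,\omega_{34}(y-m)}{\omega_{24}(y)}\;
\frac{\omega_{12}(x'-m)\,\omega_{24}(y')}{\omega_{14}(N-m)}.\label{TR}
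\end{align}
Put $\pi(x)=\omega_{13}(x)\,\omega_{24}(N-x)>0$. Comparing the sums term by term we see that
$\pi(x)T_N(x,x')=\pi(x')\widetilde T_N(x',x)$. Hence the matrix
\begin{equation}\label{E}
E_N(x,x')=\pi(x)\bigl(T_N(x,x')-\widetilde T_N(x,x')\bigr)
\end{equation}
is antisymmetric. We show that it vanishes by induction on $N$, the case $N=0$ being trivial.

Let us write the occupation numbers of the second group as an ordered list $(n_1,\dots,n_s)$, with the
lines in the order shown in \eqref{table}. Every step then either adds two adjacent entries, or splits
an entry $n_{ac}$ into adjacent entries $(n_{bc},n_{ab})$. Define an operator which removes one
particle,
\begin{equation}\label{Lambda}
\bra{n_1,\dots,n_s}\Lambda=\sum_{t=1}^s(1-q^{n_t})\,q^{\,n_{t+1}+\dots+n_s}\,
\bra{n_1,\dots,n_t-1,\dots,n_s}.
\end{equation}
It commutes with both kinds of step. For the entries not involved in the step this is clear, since
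their weights in \eqref{Lambda} do not change. For an addition we use
$(1-q^n)q^{n'}+(1-q^{n'})=1-q^{n+n'}$. For a splitting we start with $m+l+1$ particles on the line
$ac$. The weight of obtaining $(n_{bc},n_{ab})=(l,m)$ by splitting and then removing a particle is,
up to the common power of $q$ coming from the later entries,
\begin{align}
&\frac{q^m(1-q^{l+1})\,\omega_{ab}(m)\,\omega_{bc}(l+1)
+(1-q^{m+1})\,\omega_{ab}(m+1)\,\omega_{bc}(l)}{\omega_{ac}(m+l+1)}\notag\\
&\qquad=\frac{(z_a-q^{m+l}z_c)\,\omega_{ab}(m)\,\omega_{bc}(l)}{\omega_{ac}(m+l+1)}
=(1-q^{m+l+1})\,\frac{\omega_{ab}(m)\,\omega_{bc}(l)}{\omega_{ac}(m+l)},
\end{align}
where we used \eqref{omrec} three times. The last expression is the weight of removing a particle and
then splitting.

It follows that
\begin{equation}
T_N\Lambda=\Lambda T_{N-1},\qquad\widetilde T_N\Lambda=\Lambda\widetilde T_{N-1},
\end{equation}
so $E_N\Lambda=0$ by the induction hypothesis. On lists with two entries $\Lambda$ is an
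$(N+1)\times N$ matrix. Its rows with $n_2\ge1$ form a triangular matrix with diagonal elements
$1-q^{n_2}\ne0$, so its rank is $N$. Therefore the rank of $E_N$ is at most $1$. An antisymmetric
matrix has even rank, and we conclude that $E_N=0$. This gives our second result.

\medskip\noindent
{\bf Theorem 2.} {\it For every $0\le q<1$ the operators \eqref{Hahn} form a stochastic solution of the
tetrahedron equation \eqref{TE}.}
\medskip

The particles in this solution interact. A single particle moves from $ac$ to $ab$ with probability
$(z_a-z_b)/(z_a-z_c)$, while two particles both do so with probability
\begin{equation}
\frac{z_a-z_b}{z_a-z_c}\cdot\frac{z_a-qz_b}{z_a-qz_c}>\left(\frac{z_a-z_b}{z_a-z_c}\right)^2 .
\end{equation}
It also follows from \eqref{conv} that $R_{abc}$ preserves the product measure proportional to
$t^{i+j+k}\omega_{ab}(i)\omega_{ac}(j)\omega_{bc}(k)$ for any $0<t<1/z_a$.

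\section{A trigonometric solution}

Let us place the operator \eqref{Hahn} at the vertices of the cubic lattice, with its three spaces
along the unit vectors $e_1,e_2,e_3$. By \eqref{cons2} a particle alternates a step $e_2$ with a step
$e_1$ or $e_3$. The quantity $x_1-x_2+x_3$ takes only two values along its path, and the model
decouples into honeycomb layers. In this section we show that spectral parameters do not force such
a decoupling.

Put $s_{ab}=\sinh(u_b-u_a)$ and
\begin{equation}\label{abg}
\alpha=\frac{s_{ab}}{s_{ac}},\qquad\gamma=\frac{s_{bc}}{s_{ac}},\qquad\beta=1-\alpha-\gamma .
\end{equation}
All three numbers are positive, since $\sinh(u+v)>\sinh u+\sinh v$ for $u,v>0$. We define
\begin{equation}\label{trig}
\bra{i,j,k}R_{abc}=\sum_{i'+m+k'=j}\frac{j!}{i'!\,m!\,k'!}\;\alpha^{i'}\beta^m\gamma^{k'}\,
\bra{i',\,i+k+m,\,k'} .
\end{equation}
A particle on an outer line moves to the middle line. A particle on the middle line moves to $ab$,
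stays, or moves to $bc$ with probabilities $\alpha,\beta,\gamma$. The particles move independently, so
it is enough to check \eqref{TE} for one particle.

We label the parameters \eqref{abg} by the operator to which they belong. From their definition and
the identity $s_{13}s_{24}=s_{12}s_{34}+s_{14}s_{23}$ we have
\begin{equation}\label{trigrel}
\alpha_A\alpha_C=\alpha_B,\qquad\gamma_A+\alpha_A\gamma_C=\gamma_B,\qquad
\gamma_B\gamma_D=\gamma_C,\qquad\gamma_B\alpha_D=\alpha_C\gamma_A ,
\end{equation}
and the first two relations imply
\begin{equation}\label{betarel}
\beta_A+\alpha_A\beta_C=\beta_B .
\end{equation}
A particle starting on $12$, $23$ or $34$ ends on $14$ on both sides. For the starting lines $13$ and
$14$ the nonzero probabilities are as follows.
\begin{equation}
\begin{array}{c|c|c}
&ABCD&DCBA\\ \hline
13\to13&\alpha_A\alpha_C&\alpha_B\\
13\to14&\beta_A+\alpha_A\beta_C&\beta_B\\
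13\to24&\gamma_A+\alpha_A\gamma_C&\gamma_B\\ \hline
14\to12&\alpha_B&\alpha_C\alpha_A\\
14\to23&\gamma_B\alpha_D&\alpha_C\gamma_A\\
14\to34&\gamma_B\gamma_D&\gamma_C\\
14\to14&\beta_B\beta_C&\beta_C\beta_B\\
14\to13&\beta_B\alpha_C&\alpha_C\beta_A+\beta_C\alpha_B\\
14\to24&\gamma_B\beta_D+\beta_B\gamma_C&\beta_C\gamma_B
\end{array}
\end{equation}
The first eight rows agree by \eqref{trigrel} and \eqref{betarel}. The last row agrees because the
probabilities sum to $1$. The starting line $24$ is obtained from $13$ by the reflection
\eqref{refl}, under which \eqref{trig} is invariant. Thus \eqref{trig} is a stochastic solution of
\eqref{TE}.

On the cubic lattice a particle now passes from one edge of direction $e_2$ to the next by one of the
displacements $e_1+e_2$, $e_2$, $e_3+e_2$. These vectors are linearly independent, so the particle is
not confined to any layer.

\section{Comparison with other results}

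For a constant solution the relation \eqref{key} factorizes,
\begin{equation}\label{fact}
p\,(2-p-r)=0 .
\end{equation}
The first factor corresponds to \eqref{binom}. The second corresponds to the $q$-oscillator solution
of \cite{KV94,BS06}. In the normalization of \cite{KO12} its smallest block has diagonal elements
$q,-q$ and off-diagonal elements $1,1-q^2$. A diagonal similarity transformation makes the rows sum to
one and gives $p=1-q$, $r=1+q$. Both numbers are probabilities only for $q=0$. Theorem 1 shows that
this sign problem cannot be repaired by any other choice of weights obeying \eqref{cons} and
\eqref{nondeg}. In this sense a modification of the equation, such as the dynamical parameter of
\cite{ABB19}, is necessary.

Theorem 1 also applies to randomized versions of the RSK rule \eqref{RSK}. For example, replace
$\min(i,k)$ by the rank of a uniformly random $i\times k$ matrix over a finite field, and determine
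the other two outputs from \eqref{cons}. Random variables of this $q$-hypergeometric type replace the
minimum in \cite{MP17,Pei17}. The resulting operator has $r=1$ and $0<p<1$, so it does not solve
\eqref{TE}. The same holds for any other randomization obeying \eqref{cons} and \eqref{nondeg} in
which particles can merge.

The matrix \eqref{TL} is known. It is the factorized form, found by Bosnjak and Mangazeev \cite{BM16},
of the stochastic $U_q(\widehat{sl_2})$ $R$-matrix with weights $I,J$ and spectral parameter
$\lambda$. Our $q$ is their $q^2$, and
\begin{equation}
z_3/z_1=q^{-J},\qquad z_4/z_2=q^{-I},\qquad z_3/z_2=\lambda^2q^{-(I+J)/2}.
\end{equation}
The equality of \eqref{TL} and \eqref{TR} is a transformation of Sears type for a balanced
${}_4\phi_3$ series \cite{GR04}, and we do not claim it as a new identity. What we have shown is that
the two orders of factorization are the two sides of a tetrahedron equation. The compatibility of the
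$q$-Hahn distribution with the removal of a particle, which we used in the proof, is the
$q$-exchangeability of the $q$-P\'olya urn \cite{GO09}.

The general idea of assembling solutions of simplex equations from two simpler operations appears in
\cite{KS98,DMH15}. The one-particle block of \eqref{trig} is a linear tetrahedron map. Such maps were
studied, without a positivity requirement, in \cite{Hie97,IKKP21}.

\section{Conclusion}

We have determined all stochastic solutions of the tetrahedron equation which have the conservation
laws of the $q$-oscillator model and allow a single particle to split. They are the RSK rule
\eqref{RSK} and the independent particle system \eqref{binom}. The reason is the relation \eqref{key},
in which two non-negative terms must sum to zero. With the conservation laws \eqref{cons2} there is an
interacting stochastic solution, given by the product formula \eqref{Hahn}.

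We have not classified the solutions which violate \eqref{nondeg}. Such solutions exist: one can let
\eqref{RSK} or \eqref{binom} act on the integer parts $\lfloor n/\ell\rfloor$ and leave the remainders
unchanged. The operators \eqref{Hahn} and \eqref{trig} are singular, so the standard argument for the
commutativity of layer transfer matrices does not apply to them directly. Finally, the solution
\eqref{Hahn} is interacting but layered, while \eqref{trig} is not layered but has independent
particles. We do not know a solution in which the same particles are random, interact and move between
the layers.

\appendix
\section{Notation for $q$-series}

For $|q|<1$ we write
\begin{equation}
(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i),\qquad(a;q)_\infty=\prod_{i=0}^{\infty}(1-aq^i),
\end{equation}
with the convention $q^0=1$ also for $q=0$. The $q$-binomial theorem ((II.3) in \cite{GR04}) states
that
\begin{equation}\label{qbin}
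\sum_{n\ge0}\frac{(a;q)_n}{(q;q)_n}\,t^n=\frac{(at;q)_\infty}{(t;q)_\infty},\qquad|t|<1 .
\end{equation}
It shows that the generating function of $\omega_{ab}(n)$ is $(z_bt;q)_\infty/(z_at;q)_\infty$. The
product of these functions for the lines $ab$ and $bc$ is the function for the line $ac$, which proves
\eqref{conv}.

\end{document}
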